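# The random matrix plateau of pure states in the SYK model at every finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter we prove that the return amplitude of spin product states in the quartic Sachdev-Ye-Kitaev (SYK) model has the plateau predicted by random matrix theory. At every finite temperature, and in all three symmetry classes, the ratio of this plateau to that of the shifted spectral form factor tends to one as $N\to\infty$. The proof gives the random matrix value of the overlap correlation for every pair of eigenstates at nonzero energy density. We also show that the agreement is not exact at finite $N$: the plateau has a relative excess of order at least $1/N$.

## 1. Introduction

The SYK model [1,2] is a standard example of a system with few-body interactions whose late-time behavior is believed to follow random matrix theory [3,4]. Numasawa [5] tested this belief on the pure states of Kourkoulou and Maldacena [6]. For unitary and symplectic random matrices he showed that the return amplitude equals a shifted spectral form factor. He then found numerically that the same relation describes the SYK model at finite temperature. Non-rigorous sigma model calculations also predict random matrix statistics for the wave functions [7].

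Rigorous results on SYK eigenvectors are recent. Benigni and Cipolloni [8] obtained the first delocalization bounds. He [9] proved complete delocalization in every fixed direction, with a fourth-moment bound that exceeds the random matrix value by a factor of order $N$. In the spin basis, rotation invariance of the disorder reduces this factor to order $\sqrt N$. Symmetry cannot do better, because free fermions attain that factor [10]. These bounds therefore do not distinguish the chaotic model from the integrable one.

Here we remove the divergent factor and determine the constant, for the original four-body model. No assumption on level statistics or eigenstate thermalization is made.

## 2. The SYK Model

Let $N=2n$, and let $\gamma_1,\dots,\gamma_N$ be Hermitian matrices of size $D=2^n$ with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. Write $\gamma_K$ for the ordered product over a set $K$. In a convenient unit of energy,

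$$H=\kappa\sum_{|I|=4}J_I\gamma_I,\qquad \kappa=N^{-3/2},\tag{1}$$

where the $J_I$ are independent standard Gaussians. The letters $C,c$ denote positive constants that depend only on their subscripts, and $N$ is always taken large.

Let $|B\rangle$ be a joint eigenstate of the spins $S_k=-i\gamma_{2k-1}\gamma_{2k}$. It lies in a fermion parity sector $\mathcal H$ of dimension $L=D/2$. We write $\mathrm{Tr}$ for the trace on $\mathcal H$ and $\mathrm{tr}$ for the full trace. For an energy filter $f\ge0$, the return amplitude and the shifted spectral form factor are

$$g_p(t)=|\langle B|f(H)e^{-iHt}|B\rangle|^2,\qquad 
g_{\rm sh}(t)=\frac{|\mathrm{Tr}\,f(H)e^{-iHt}|^2+\mathrm{Tr}\,f(H)^2}{L(L+1)}.\tag{2}$$

Finite temperature corresponds to $f(E)=e^{-\beta E}$. Unitarily invariant ensembles satisfy $\mathbb E g_p=\mathbb E g_{\rm sh}$ [5].

Each rotation $O\in O(N)$ of the $\gamma_i$ is implemented by a unitary $U_O$, and conjugation by $U_O$ preserves the law of $H$. Let $|a\rangle$ be any orthonormal eigenbasis of $H$ in $\mathcal H$, with energies $E_a$. Then

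$$\mathbb E\,g_p(t)=\mathbb E\sum_{a,b}f(E_a)f(E_b)e^{-i(E_a-E_b)t}\,W_{ab},\qquad 
W_{ab}=\int_{SO(N)}\!dO\,|\langle a|U_O|B\rangle|^2|\langle b|U_O|B\rangle|^2 .\tag{3}$$

The function $g_{\rm sh}$ is the same sum with $W_{ab}$ replaced by

$$W^0_{ab}=\frac{1+\delta_{ab}}{L(L+1)}.$$

**Theorem 1.** Fix $\varepsilon,\eta>0$. For all large even $N$, with probability at least $1-e^{-N^2}$, every orthonormal eigenbasis satisfies

$$\left|W_{ab}/W^0_{ab}-1\right|\le\eta\qquad\text{for all }a,b\text{ with }|E_a+E_b|\ge\varepsilon N .$$

In particular, every eigenstate at nonzero energy density has mean inverse participation ratio $LW_{aa}=(2+o(1))/L$ in a randomly rotated spin basis.

An overline will denote the infinite time average. Put $m=2$ if $N\equiv4\pmod 8$, and $m=1$ otherwise.

**Theorem 2.** (i) Let $f(E)=e^{-\beta E}$ with $\beta>0$ fixed. As $N\to\infty$,

$$1+\frac{c_\beta}{N}\le\frac{\mathbb E\,\overline{g_p}}{\mathbb E\,\overline{g_{\rm sh}}}\le1+o(1),\qquad 
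\mathbb E\,\overline{g_{\rm sh}}=\frac{(1+m)\,\mathbb E\,\mathrm{Tr}\,e^{-2\beta H}}{L(L+1)} .$$

(ii) Fix $\varepsilon,\eta>0$ and take $N$ large. For every filter $0\le f\le1$ supported in $E\le-\varepsilon N$, and every probability density $w$ with nonnegative Fourier transform,

$$\sup_t\big|\mathbb E(w*g_p)(t)-\mathbb E(w*g_{\rm sh})(t)\big|\le\eta\,\mathbb E(w*g_{\rm sh})(0)+e^{-N^2}.$$

Part (i) includes the orthogonal class $N\equiv0\pmod8$, where the random matrix answer depends on the initial state [5]. In part (ii), both $f$ and $w$ may depend on $N$, so the window may have exponentially large width.

## 3. Two Copies of the System

On two copies of the full space, define

$$\sigma_i=\gamma_i\otimes\gamma_i,\qquad \Lambda=\sum_i\sigma_i,\qquad R_\theta=e^{i\theta\Lambda}.$$

The operator $\Lambda$ was introduced by Bravyi [11]. Its role in averages over Gaussian states is developed in [12,13], and related replica twists of SYK states have been studied by saddle point methods [14].

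For a pair of eigenstates set

$$\phi(\theta)=\langle ab|R_\theta|ab\rangle,\qquad \chi(\theta)=\langle ab|R_\theta|ba\rangle .$$

Let $\Pi_\lambda$ be the spectral projectors of $\Lambda$, and let $d_0=\frac12\binom Nn\sim2L^2/\sqrt{\pi n}$. Appendix A shows that

$$W_{ab}=\frac{\langle ab|\Pi_0|ab\rangle}{d_0}=\frac{2}{\pi d_0}\int_{-\pi/8}^{\pi/8}(\phi+\chi)\,d\theta,\tag{4}$$

$$\phi+\chi=\sum_{k\ \rm even}\cos^{N-k}\!\theta\,\sin^k\!\theta\;\big[M_k(a,b)+P_k(a,b)\big],\tag{5}$$

where

$$M_k(a,b)=\sum_{|K|=k}\langle a|\gamma_K|a\rangle\langle b|\gamma_K^\dagger|b\rangle,\qquad P_k(a,b)=\sum_{|K|=k}|\langle a|\gamma_K|b\rangle|^2 .$$

It also shows that, for even $k\ge2$ and all unit vectors of equal parity,

$$P_k(a,b)\le(eN/k)^{k/2},\qquad |M_k(a,b)|^2\le P_k(a,a)P_k(b,b).\tag{6}$$

Integrating (5) gives an exact expansion,

$$W_{ab}=\sum_{k\ \rm even}\omega_k(M_k+P_k),\qquad \omega_k=\frac2{\pi d_0}\int_{-\pi/8}^{\pi/8}\cos^{N-k}\!\theta\,\sin^k\!\theta\,d\theta .\tag{7}$$

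Extending the integrals to $[-\pi/2,\pi/2]$ gives $L^2\omega_0=1$ and $L^2\omega_4=3/((N-1)(N-3))$, both up to $O(e^{-cN})$. Thus the term $k=0$ is the random matrix answer. To control the remaining terms we treat large and small angles separately.

**Proposition 3 (large angles).** With probability at least $1-e^{-2N^2}$, for all $\varepsilon,S>0$ and all eigenstates with $|E_a+E_b|\ge\varepsilon N$,

$$\sqrt N\int_{S/\sqrt N\le|\theta|\le\pi/8}(|\phi|+|\chi|)\,d\theta\le C\varepsilon^{-3/2}S^{-1/2}.$$

The reason is that $R_\theta$ mixes the two copies and multiplies their quartic energy by $\cos^42\theta+\sin^42\theta<1$. The rotated state then has little overlap with the original one. The proof is in Appendix F.

For small angles, let $\mathcal Q$ be the set of total magnetizations $U_O(\sum_kS_k)U_O^\dagger$ with $O\in O(N)$.

**Proposition 4 (no polarized eigenstates).** Fix $\delta>0$. For large $N$, with probability at least $1-e^{-2N^2}$, every unit eigenvector $\psi$ of $H$ satisfies $\|Q\psi\|\le\delta N$ for all $Q\in\mathcal Q$.

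The direction $Q$ may depend on both $\psi$ and the disorder. Appendices C–E contain the proof. Appendix B then transfers the bound to higher correlators.

**Lemma 5.** Let $a,b$ be unit vectors, and suppose that $\|Qb\|\le\delta N$ for all $Q\in\mathcal Q$. Then $P_k(a,b)\le C_k\delta N^{k/2}$ for every even $k\ge2$.

*Proof of Theorem 1.* Work on the events of both propositions. For $|\theta|\le S/\sqrt N$, Lemma 5 and (6) give

$$\big|\phi+\chi-(1+\delta_{ab})\cos^N\theta\big|\le2\sum_{k\ge2\ \rm even}S^k\min\{C_k\delta,(e/k)^{k/2}\}=:r(S,\delta).$$

By dominated convergence, $r(S,\delta)\to0$ as $\delta\to0$ with $S$ fixed. Insert this and Proposition 3 into (4), and use $\cos^N\theta\le e^{-N\theta^2/2}$ and $L^2/d_0\le C\sqrt N$. We obtain

$$L^2\big|W_{ab}-(1+\delta_{ab})\omega_0\big|\le C\big(S\,r(S,\delta)+\varepsilon^{-3/2}S^{-1/2}+e^{-S^2/2}\big).$$

Choose $S$ large, then $\delta$ small, and then $N$ large. ∎

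Theorem 2 is deduced in Appendix G.

## 4. Discussion

We have proved the plateau relation observed in [5] at every finite temperature, and shown that its corrections are not exponentially small. The interaction is essential. For quadratic couplings the eigenstates are Gaussian, so (4) gives $W_{aa}/W_{aa}^0\sim\sqrt{\pi n}/4$. Both propositions fail in that case.

The result has three limitations.

- **Infinite temperature.** Proposition 4 holds throughout the spectrum, but Proposition 3 needs extensive energy. At zero energy density, (4) and (7) give only $2\omega_0\le W_{aa}\le1/d_0$.
- **The ramp.** Theorem 2(ii) compares time-smoothed curves. For a window whose width is a fixed fraction of the Heisenberg time, its error is small relative to the plateau provided the levels do not cluster. We prove neither that property nor the existence of the ramp.
- **The rate.** We do not obtain an upper bound matching the $1/N$ lower bound on the correction.

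## A. Haar integrals over SO(N)

The $\sigma_i$ are commuting Hermitian involutions whose nontrivial products are traceless. Their $2^N$ joint eigenspaces are therefore lines, and $\dim\ker\Lambda=\binom Nn$.

Let $\mathsf P=\prod_kS_k$ be the parity. The operator $\mathsf P\otimes\mathsf P=(-1)^n\prod_i\sigma_i$ equals one on $\ker\Lambda$. Since $\mathsf P\otimes1$ anticommutes with $\Lambda$, it preserves the kernel, and $\sigma_1$ exchanges its two eigenspaces there. Hence $\ker\Lambda\cap(\mathcal H\otimes\mathcal H)$ has dimension $d_0$.

This space is invariant under $U_O\otimes U_O$ for $O\in SO(N)$. It contains $|BB\rangle$, because $\sigma_{2k-1}+\sigma_{2k}=\sigma_{2k-1}(1-S_k\otimes S_k)$. The vector $|BB\rangle$ has extremal weight $(\pm1,\dots,\pm1)$. It generates the irreducible representation on self-dual or anti-self-dual $n$-forms, which also has dimension $d_0$. Schur's lemma gives the first equality in (4), as in [12].

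Now expand $R_\theta=\prod_i(\cos\theta+i\sigma_i\sin\theta)$. Odd monomials change parity, and $i^{|K|}\gamma_K=\gamma_K^\dagger$ for even $|K|$. For vectors of equal parity,

$$\langle ab|R_\theta|a'b'\rangle=\sum_{|K|\ \rm even}\cos^{N-|K|}\!\theta\,\sin^{|K|}\!\theta\,\langle a|\gamma_K|a'\rangle\langle b|\gamma_K^\dagger|b'\rangle .$$

This proves (5). At $\theta=\pi/4$, completeness of the $\gamma_K$ turns the right side into $\langle a|b'\rangle\langle b|a'\rangle$. So $R_{\pi/4}$ acts as the swap on $\mathcal H\otimes\mathcal H$. It follows that $\phi$ has period $\pi/2$ and $\chi(\theta)=\phi(\theta+\pi/4)$. Averaging over one period proves the second equality in (4).

The expansion of $\chi$ has nonnegative terms, and $|\chi|\le1$. Hence $P_k\le(1+x^2)^{N/2}x^{-k}$ for all $x=\tan\theta>0$. The choice $x^2=k/N$ gives the first bound in (6). The second is Cauchy–Schwarz.

In particular,

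$$\Big\|\sum_{|I|=4}v_I\gamma_I\Big\|\le N|v|\qquad\text{for real }v .\tag{8}$$

Bounds of this order, and their use for concentration, appear in [15,16]. By (8), $\|H\|$ is $N^{-1/2}$-Lipschitz in $J$. Put $\mu=\kappa^2\binom N4\sim N/24$. The noncommutative Khintchine inequality gives $\mathbb E\|H\|\le\sqrt{2\mu\log(2D)}\le N$. Gaussian concentration then yields

$$\Pr(\|H\|>N+x)\le e^{-Nx^2/2},\qquad \big(\mathbb E\|H\|^r\big)^{1/r}\le N+C\sqrt{r/N}.\tag{9}$$

## B. From bilinears to higher correlators

We prove Lemma 5 by a Majorana version of the induction used by Yang and Bell for reduced density matrices [17]. Define

$$\lambda_k=\max\Big\{\|Xb\|^2:\ X=\sum_{|K|=k}v_K\gamma_K,\ v\text{ real},\ |v|=1\Big\}.$$

Then $\lambda_0=\lambda_1=1$ and $\lambda_2\ge1$. Allowing complex $v$ costs at most a factor $2$, so $P_k(a,b)\le2\lambda_k$.

For such an $X$, put $X_A=\sum_{K\supseteq A}v_K\gamma_K$. Factoring out the unitary $\gamma_A$ gives

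$$\sum_{|A|=j}\|X_Ab\|^2\le\binom kj\lambda_{k-j}.$$

Since $X=k^{-1}\sum_iX_{\{i\}}$, we get $\lambda_k\le(N/k)\lambda_{k-1}$.

For odd $k$, disjoint monomials anticommute, so

$$\sum_A(-1)^{|A|}X_A^\dagger X_A=\sum_{K\cap K'=\emptyset}v_Kv_{K'}\gamma_K^\dagger\gamma_{K'}=0 .$$

The term $A=\emptyset$ is $X^\dagger X$. Dropping the other terms with even $|A|$ gives

$$\lambda_k\le\sum_{j\ \rm odd}\binom kj\lambda_{k-j}\qquad(k\text{ odd}).$$

The two recursions imply $\lambda_3\le2N$ for every state, and $\lambda_k\le C_kN^{k/2-1}\lambda_2$ for even $k\ge2$.

It remains to bound $\lambda_2$. In a suitable rotated basis, a bilinear has the form $X=i\sum_ku_kS_k$ with $u$ real and $|u|=1$. Put $\Sigma_{kl}=\langle b|S_kS_l|b\rangle$, so that $\|Xb\|^2\le\|\Sigma\|_{\rm HS}$. If $s$ is the random outcome of measuring these spins in $b$, then

$$\|\Sigma\|_{\rm HS}^2=\mathbb E_s\Big\|\sum_ks_kS_k\,b\Big\|^2\le\max_{Q\in\mathcal Q}\|Qb\|^2 .$$

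Thus $\lambda_2\le\delta N$. ∎

## C. Growth of Heisenberg operators

Write $X(t)=e^{iHt}Xe^{-iHt}$.

**Lemma 6.** Fix $T$. With probability $1-o(1)$,

$$\|[Q(t),V]\|\le C_TN\log N$$

for all $|t|\le T$, all $Q\in\mathcal Q$, and all $V=\sum_{|I|=4}v_I\gamma_I$ with $v$ a real unit vector.

The main input is a bound on $\gamma_i(z)$ in a complex strip. Cai, Zhan and Zlokapa [18] obtained a stronger estimate of this kind by comparison with a classical system. We give an independent proof of the form needed here.

For a family $Y=(Y_i)_{i\le N}$ of matrices, put $\|Y\|_*=\|N^{-1}\sum_iY_i^\dagger Y_i\|^{1/2}$.

*Step 1: a Gaussian estimate.* Suppose that $\|\sum_\alpha A_\alpha^\dagger A_\alpha\|\le1$ and $\|\sum_\alpha A_\alpha A_\alpha^\dagger\|\le1$. Let $Y_i=\sum_\alpha h_{i\alpha}A_\alpha$ with independent standard Gaussians $h_{i\alpha}$. We claim that

$$\mathbb E\|Y\|_*^N\le2^N.\tag{10}$$

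Wick's theorem writes $\mathbb E(Y_i^\dagger Y_i)^p$ as a sum of $(2p-1)!!$ pairings. Give each pair its own auxiliary tensor factor. The right member of a pair then acts as a block column, and the left member as a block row, with entries $A_\alpha$ or $A_\alpha^\dagger$. These maps are contractions, so each pairing has norm at most one.

Summing the exponential series gives $\|\mathbb Ee^{Y_i^\dagger Y_i/4}\|\le\sqrt2$. Iterating the Golden–Thompson inequality, as in [19], gives

$$\mathbb E\,\mathrm{tr}\exp\Big(\tfrac14\sum_iY_i^\dagger Y_i\Big)\le D\,2^{N/2}=2^N .$$

Since $y\le e^{y^2/4}$, this proves (10).

*Step 2: Taylor coefficients.* Write $\gamma_i(t)=\sum_kX_i^{(k)}t^k$ and $x_k=\|X^{(k)}\|_*$. Each $X^{(k)}_i$ is Hermitian and homogeneous of degree $k$ in $J$, and $x_0=1$. For $A_{jlm}=\kappa X_j^{(k_1)}X_l^{(k_2)}X_m^{(k_3)}$, summing one index at a time gives

$$\Big\|\sum A^\dagger A\Big\|,\ \Big\|\sum AA^\dagger\Big\|\le(x_{k_1}x_{k_2}x_{k_3})^2.\tag{11}$$

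Extend $J$ to an antisymmetric tensor and let $J'$ be an independent copy. Below, $K$ runs over triples not containing $i$, and $[t^k]$ extracts a Taylor coefficient. Define

$$F_i(J,J')=-2i\kappa\sum_KJ'_{iK}\,[t^k]\gamma_K(t),$$

where the time evolution uses $J$. The equation of motion reads $(k+1)X^{(k+1)}=F(J,J)$.

We can realize $J'$ as $24^{-1/2}$ times the signed sum of the $24$ index permutations of a tensor with independent Gaussian entries. Then (10) and (11) give, for $1\le r\le N$,

$$\big(\mathbb E_{J'}\|F(J,J')\|_*^r\big)^{1/r}\le C\sum_{k_1+k_2+k_3=k}x_{k_1}x_{k_2}x_{k_3}.\tag{12}$$

Consider $F(J\cos\alpha+J'\sin\alpha,\,J'\cos\alpha-J\sin\alpha)$. This is a trigonometric polynomial of degree at most $k+1$ in $\alpha$, and its law does not depend on $\alpha$. Bernstein's inequality bounds the $L^r(\|\cdot\|_*)$ norm of its derivative by $k+1$ times the norm of $F(J,J')$.

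The $J'$-average of the derivative at $\alpha=0$ is $\Delta-F(J,J)$, where $\Delta_i=-2i\kappa\sum_K\partial_{J_{iK}}[t^k]\gamma_K(t)$. Duhamel's formula gives

$$\Delta_i=-2\kappa^2[t^k]\int_0^t\!ds\sum_K\big(\gamma_K(s)\gamma_i(s)\gamma_K(t)+\gamma_K(t)\gamma_i(s)\gamma_K(s)\big).$$

After expanding all seven fermions, each term has the form $Y_i=\sum_KA_KX_iA'_K$, with $A$ and $A'$ as in (11). Cauchy–Schwarz gives

$$Y_i^\dagger Y_i\le\Big\|\sum A_KA_K^\dagger\Big\|\sum A_K'^\dagger X_i^2A_K',$$

where the sums on the right may be extended to all triples. Summing over $i$ yields

$$\|\Delta\|_*\le4\sum_{k_1+\dots+k_7=k-1}x_{k_1}\cdots x_{k_7}.$$

Let $y_0=1$, and let $y_k$ be the $L^{N/k}$ norm of $x_k$ for $1\le k\le N$. Take $r=N/(k+1)$ in the preceding bounds. Hölder's inequality gives

$$y_{k+1}\le C\sum_{k_1+k_2+k_3=k}y_{k_1}y_{k_2}y_{k_3}+4\sum_{k_1+\dots+k_7=k-1}y_{k_1}\cdots y_{k_7}.$$

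So the $y_k$ are dominated by the Taylor coefficients of the solution of $y=1+Cty^3+4t^2y^7$, which is analytic near $t=0$. Hence

$$y_k\le C^k\qquad(k\le N).\tag{13}$$

By Markov's inequality, $x_k\le(eC)^k$ for all $k\le N$, except with probability $Ne^{-N}$. For $k>N$ use $x_k\le(2\|H\|)^k/k!$ and (9). Thus, with probability $1-o(1)$, we have $\|X_i^{(k)}\|\le\sqrt N\,C^k$ for all $i,k$. Real time evolution preserves norms, so $\|\gamma_i(z)\|\le2\sqrt N$ in a strip $|\mathrm{Im}\,z|\le\tau$ of constant width.

*Step 3: polynomial approximation.* In that strip $\|V(z)\|\le16N^4$. Expand $V(z)$ in powers of $\zeta=\tanh(\pi z/4\tau)$, which maps the strip onto the unit disk. The $k$th coefficient has norm at most $16N^4$. It is a combination of $\mathrm{ad}_H^jV$ with $j\le k$, so it has fermion degree at most $2k+4$.

For real $|t|\le T$, the number $|\zeta|$ is bounded away from one. Therefore $V(-t)$ is within norm $1$ of an operator $V'$ of degree $d\le C_T\log N$. By (8), $\|V'\|\le N+1$.

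The function $e^{i\alpha Q}V'e^{-i\alpha Q}$ is a trigonometric polynomial of degree at most $2d$. Bernstein's inequality gives $\|[Q,V']\|\le2d(N+1)$. Since $\|Q\|=n$ and $\|[Q(t),V]\|=\|[Q,V(-t)]\|$, the lemma follows. ∎

## D. A positive commutator

A superscript $*$ denotes entrywise complex conjugation. Define

$$\mathcal E_k(t)=\binom Nk^{-1}\sum_{|K|=k}\gamma_K(t)\otimes\gamma_K^* .$$

**Lemma 7.** Fix $T$. With probability $1-o(1)$,

$$\Big\|\int_0^T\mathcal E_2(t)^2\,dt\Big\|\le C,$$

where $C$ does not depend on $T$.

We use the Putnam–Kato positive commutator argument [20], with a conjugate operator that differentiates the couplings. The representation of the disorder by bosons, combined with hypercontractivity, was used for the SYK ground state energy in [21].

*Proof.* The operators $\gamma_i(t)\otimes\gamma_i^*$ are commuting involutions. Counting repeated indices gives $\|\mathcal E_k-\mathcal E_1^k\|\le C/N$ for $k=2,4$. It therefore suffices to bound $\int_0^T\mathcal E_4\,dt$.

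Let $\mathcal K$ be the space of polynomials in $J$ of degree at most $\ell=N^3$, with values in $\mathbb C^D\otimes\mathbb C^D$ and the Gaussian $L^2$ norm. Hypercontractivity states that $\|\Psi\|_{L^p}\le(p-1)^{\ell/2}\|\Psi\|_{L^2}$ for $\Psi\in\mathcal K$ and $p\ge2$. Take $p=2+4/\ell$. Hölder's inequality and (9), with $r=\ell+2$, give

$$\|(H\otimes1)\Psi\|_{L^2},\ \|(1\otimes H^*)\Psi\|_{L^2}\le CN\|\Psi\|_{L^2}.\tag{14}$$

Define

$$\mathcal A=\kappa\sum_I(1\otimes\gamma_I^*)\,\frac{\partial}{\partial J_I}.$$

This is the part of $1\otimes H^*$ that lowers the Hermite degree by one. It preserves $\mathcal K$ and maps distinct Hermite degrees to orthogonal subspaces. Hence (14) implies $\|\mathcal A\|_{\mathcal K}\le CN$.

Write $H$ for $H\otimes1$. The two tensor factors commute, so

$$[\mathcal A,H]=\mu\,\mathcal E_4(0).$$

Let $d=\lceil N^{3/2}\rceil$ and

$$X=i\sum_{k=1}^d\frac{(iT)^k}{k!}\,\mathrm{ad}_H^k\mathcal A .$$

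Then $X$ is multiplication by a Hermitian matrix, namely the Taylor polynomial in $T$ of $\mu\int_0^T\mathcal E_4\,dt$. On the event $\|H\|\le2N$, the Taylor remainder is $o(1)$.

Let $\hat H$ be the compression of $H$ to $\mathcal K$, and define $\hat X$ by the same formula with $\hat H$ in place of $H$. The corresponding infinite series sums to $i(e^{i\hat HT}\mathcal Ae^{-i\hat HT}-\mathcal A)$. Its remainder is $o(1)$ by (14), so $\|\hat X\|\le CN$ with $C$ independent of $T$.

Because $Nd\le\ell$, we have $X^Nv=\hat X^Nv$ for every constant vector $v$. Summing over a basis gives

$$\mathbb E\,\mathrm{tr}\,X^{2N}\le2^N(CN)^{2N}.$$

Markov's inequality now gives $\|X\|\le2CN$ with probability at least $1-2^{-N}$. Dividing by $\mu\sim N/24$ finishes the proof. ∎

## E. Absence of polarized eigenstates

We first refine the Gaussian interpolation proof of the noncommutative Khintchine inequality.

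**Lemma 8.** Let $Y_1,\dots,Y_p$ be $D\times D$ contractions with $\|p^{-1}\sum_\alpha Y_\alpha\otimes Y_\alpha^*\|\le r<1$. Put $Z_\alpha=Y_\alpha+Y_\alpha^\dagger$ and $Z=p^{-1/2}\sum_\alpha h_\alpha Z_\alpha$, with independent standard Gaussians $h_\alpha$. Then

$$\mathbb E\|Z\|\le\sqrt{\frac{8\log(2D)}{\log(1/r)}}.$$

*Proof.* Replace $Y_\alpha$ by $Y_\alpha\oplus(-Y_\alpha)$, so that $\|Z\|$ is the top eigenvalue. Put $\Phi(\lambda)=\mathbb E\log\mathrm{tr}\,e^{\lambda Z}$ and $\rho=e^{\lambda Z}/\mathrm{tr}\,e^{\lambda Z}$. For $\lambda>0$, Gaussian integration by parts gives

$$\Phi'(\lambda)\le\lambda\,\mathbb E\int_0^1u(s)\,ds,\qquad u(s)=p^{-1}\sum_\alpha\mathrm{tr}(\rho^sZ_\alpha\rho^{1-s}Z_\alpha).$$

The function $u$ is log-convex and symmetric about $1/2$, and $u(0)\le4$. The map $X\mapsto YXY^\dagger$ acts as $Y\otimes Y^*$ on Hilbert–Schmidt space. Hence

$$u(1/2)\le4p^{-1}\sum_\alpha\mathrm{tr}(\rho^{1/2}Y_\alpha\rho^{1/2}Y_\alpha^\dagger)\le4r .$$

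It follows that $u(s)\le4r^{2s}$ on $[0,1/2]$, and so $\int_0^1u\le4/\log(1/r)$. Therefore

$$\lambda\,\mathbb E\|Z\|\le\Phi(\lambda)\le\log(2D)+\frac{2\lambda^2}{\log(1/r)}.$$

Optimizing over $\lambda$ proves the claim. ∎

*Proof of Proposition 4.* Fix a large $T$. Put $[X]_T=T^{-1}\int_0^TX(t)\,dt$. For Hermitian $X$ define

$$\nu_J(X)=\big\|[X^2]_T\big\|^{1/2}.$$

This is a seminorm bounded by $\|X\|$. Every unit eigenvector satisfies $\|X\psi\|\le\nu_J(X)$, so it suffices to bound $\nu_J$ on $\mathcal Q$.

*Step 1: a random bilinear.* Fix $J$ satisfying Lemma 7. Let $G=N^{-1/2}\sum_{|A|=2}h_A\,i\gamma_A$ with independent standard Gaussians $h_A$, and let $G'$ be an independent copy. Then $\mathbb EG^2\le N$ and $\mathbb E\|G'\|\le N$.

The operator $G^2-G'^2$ is the anticommutator of $(G+G')/\sqrt2$ and $(G-G')/\sqrt2$. Symmetrization therefore gives

$$\mathbb E\,\nu_J(G)^2\le N+\mathbb E\big\|[\{G,G'\}]_T\big\|.$$

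Condition on $G'$ and take $Y_A=[i\gamma_AG']_T/\|G'\|$. The average over $A$ of $Y_A\otimes Y_A^*$ is

$$T^{-2}\iint\mathcal E_2(t,t')\,\frac{G'(t)\otimes G'(t')^*}{\|G'\|^2}\,dt\,dt'.$$

Here $\mathcal E_2(t,t')$ is $\mathcal E_2(t)$ conjugated on the second factor by a unitary that depends only on $t'$. By operator Cauchy–Schwarz and Lemma 7, this average has norm at most $C/\sqrt T$. Lemma 8, with $p=\binom N2$, now yields

$$\mathbb E\,\nu_J(G)^2\le N+\frac{CN^2}{\sqrt{\log T}}.\tag{15}$$

*Step 2: one fixed magnetization.* The normal form of a Gaussian antisymmetric matrix gives $G=U_O(\sum_ku_kS_k)U_O^\dagger$ in law. Here $O$ is Haar distributed on $O(N)$ and independent of the exchangeable variables $u_k\ge0$. The semicircle law gives $\mathbb Eu_k\ge c$. Jensen's inequality in $u$ and (15) imply

$$\mathbb E_O\,\nu_J\Big(U_O\sum_kS_kU_O^\dagger\Big)\le CN(\log T)^{-1/4}.$$

Under the disorder, the law of $\nu_J(Q)$ is the same for all $Q\in\mathcal Q$. Choose $T=T(\delta)$ large. By Markov's inequality, for each $Q\in\mathcal Q$ the set

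$$\Omega_Q=\{J:\ \nu_J(Q)\le\delta N/2\text{ and the conclusion of Lemma 6 holds}\}$$

has probability at least $1/2$.

*Step 3: all magnetizations at once.* By Gaussian isoperimetry, except with probability $e^{-N^{5/2}/2}$ there is $J_0\in\Omega_Q$ with $|J-J_0|\le N^{5/4}$. Let subscripts indicate the couplings used in the evolution. For $0\le t\le T$, Duhamel's formula and Lemma 6 at $J_0$ give

$$\|Q_J(t)-Q_{J_0}(t)\|\le\int_0^T\big\|[H_J-H_{J_0},Q_{J_0}(s)]\big\|\,ds\le C_T\,\kappa N^{5/4}\,N\log N=o(N).$$

Thus $\nu_J(Q)\le\delta N/2+o(N)$.

Each $Q\in\mathcal Q$ has $\binom N2$ coefficients of modulus at most one. So $\mathcal Q$ has a $1$-net in operator norm with at most $e^{CN^2\log N}$ elements. A union bound over this net gives $\sup_Q\nu_J(Q)\le\delta N$, except with probability less than $e^{-2N^2}$. ∎

## F. Large angles

We prove Proposition 3. Put $\mathsf c=\cos2\theta$ and $\mathsf s=\sin2\theta$. For $|I|=4$, the operator $\gamma_I\otimes1$ anticommutes with $\sigma_i$ when $i\in I$ and commutes with it otherwise. Therefore

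$$R_\theta^\dagger(H\otimes1)R_\theta=\kappa\sum_IJ_I(\gamma_I\otimes1)\prod_{i\in I}(\mathsf c+i\mathsf s\,\sigma_i)=\sum_{j=0}^4\mathsf c^{4-j}\mathsf s^jH^{(j)} .$$

The extreme terms are $H^{(0)}=H\otimes1$ and $H^{(4)}=1\otimes H$. With $\dot\gamma_i=i[H,\gamma_i]$, the mixed terms are

$$H^{(1)}=\tfrac12\sum_i\dot\gamma_i\otimes\gamma_i,\qquad H^{(2)}=\sum_{|A|=|A'|=2}\mathcal J_{AA'}\gamma_A\otimes\gamma_{A'},\qquad H^{(3)}=-\tfrac12\sum_i\gamma_i\otimes\dot\gamma_i .$$

Here $\mathcal J_{AA'}=\pm\kappa J_{A\cup A'}$ for disjoint pairs, and $\mathcal J_{AA'}=0$ otherwise.

*Step 1: the mixed terms are small on product states.* We claim that, with probability at least $1-e^{-2N^2}$,

$$\|H^{(j)}|ab\rangle\|^2\le CN\qquad(j=1,2,3)\tag{16}$$

for all unit vectors $a,b\in\mathcal H$.

The Gram matrix of the vectors $\gamma_ib$ has norm at most $2$, and the same holds for $a$. For $j=1,3$, the left side of (16) is therefore at most $Nx_1^2/2$, with $x_1$ as in Appendix C. By (13), $\mathbb Ex_1\le C$. The bound $\lambda_3\le2N$ of Appendix B shows that $x_1$ is $CN^{-3/2}$-Lipschitz in $J$. Hence $x_1\le C$ except with probability $e^{-cN^3}$.

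For $j=2$, let $\Gamma^a_{AA'}=\langle a|\gamma_A^\dagger\gamma_{A'}|a\rangle$. By (6),

$$\|\Gamma^a\|_{\rm HS}^2=\binom N2+2(N-2)P_2(a,a)+6P_4(a,a)\le CN^2 .$$

For real unit vectors $x,y$, the Gaussian $x^T\mathcal Jy$ has variance at most $6\kappa^2$. A union bound over $1/4$-nets gives $\|\mathcal J\|\le C\kappa N$, except with probability $e^{-3N^2}$. Then

$$\|H^{(2)}|ab\rangle\|^2\le\|\mathcal J\|^2\|\Gamma^a\|_{\rm HS}\|\Gamma^b\|_{\rm HS}\le CN .$$

*Step 2: the eigenvalue equation.* The expansion of $R_\theta^\dagger(1\otimes H)R_\theta$ contains the swapped operators $\tilde H^{(j)}$. Let $v$ be $|ab\rangle$ or $|ba\rangle$. Both are eigenvectors of $H\otimes1+1\otimes H$ with eigenvalue $E_a+E_b$. Hence

$$(E_a+E_b)(1-\mathsf c^4-\mathsf s^4)\langle ab|R_\theta|v\rangle=\sum_{j=1}^3\mathsf c^{4-j}\mathsf s^j\langle ab|R_\theta(H^{(j)}+\tilde H^{(j)})|v\rangle .$$

For $|\theta|\le\pi/8$ we have $1-\mathsf c^4-\mathsf s^4=2\mathsf c^2\mathsf s^2\ge\mathsf s^2$ and $|\mathsf s|\ge|\theta|$. With $h=|\phi|+|\chi|$, this gives

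$$|\theta|\,h(\theta)\le\frac1{\varepsilon N}\sum_\xi|\langle ab|R_\theta|\xi\rangle| .\tag{17}$$

The sum runs over twelve vectors $\xi$. They do not depend on $\theta$, and $\|\xi\|^2\le CN$ by (16).

*Step 3: Parseval's identity.* Let $\mathcal I=\int_{-\pi/8}^{\pi/8}h\,d\theta$. Fourier inversion and the periodicity of $\phi$ give $\|\Pi_\lambda|ab\rangle\|^2\le2\mathcal I/\pi$ for all $\lambda$. Thus

$$\int_0^{2\pi}\frac{d\theta}{2\pi}|\langle ab|R_\theta|\xi\rangle|^2=\sum_\lambda|\langle ab|\Pi_\lambda|\xi\rangle|^2\le\mathcal I\,\|\xi\|^2 .$$

By (17), $\int\theta^2h^2\,d\theta\le C\mathcal I/(\varepsilon^2N)$. Cauchy–Schwarz then gives, for every $\theta_0>0$,

$$\int_{\theta_0\le|\theta|\le\pi/8}h\,d\theta\le C\sqrt{\frac{\mathcal I}{\varepsilon^2N\theta_0}} .\tag{18}$$

First take $\theta_0=1/(\varepsilon\sqrt N)$. Since $h\le2$, we get $\mathcal I\le4\theta_0+C\sqrt{\mathcal I\theta_0}$, and hence $\mathcal I\le C/(\varepsilon\sqrt N)$. Using this in (18) with $\theta_0=S/\sqrt N$ proves the proposition. ∎

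## G. Time averages

We prove Theorem 2. For part (ii), convolution with $w$ multiplies each term of (3) by $\hat w(E_a-E_b)\ge0$. On the event of Theorem 1, the triangle inequality bounds the difference of the two sums by $\eta\,(w*g_{\rm sh})(0)$. On the complement, both sums lie in $[0,1]$. This proves (ii).

Part (i) needs two further facts.

*Degeneracies.* Almost surely every level in $\mathcal H$ has multiplicity $m$. The number of distinct levels is the rank of the matrix $(\mathrm{Tr}\,H^{j+k})_{0\le j,k<L}$. Its entries are polynomials in $J$, so the rank almost surely takes its largest possible value. It therefore suffices to give one example in each case.

A generic combination of the $S_kS_l$ has only the degeneracy $s\leftrightarrow-s$, as observed in [9]. For odd $n$ these two states have opposite parity, so the spectrum in $\mathcal H$ is simple. For $N\equiv4\pmod8$ the example has $L/2$ levels, which is the most that Kramers degeneracy allows [3].

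For $N\equiv0\pmod8$, take $\gamma_{1234},\gamma_{1256},\gamma_{1278},\gamma_{1357}$ in each block of eight fermions. These are $n$ independent commuting involutions, so a generic combination of them has simple spectrum.

The formula for $\mathbb E\,\overline{g_{\rm sh}}$ follows.

*The partition function.* Let $Z(\beta)=\mathbb E\,\mathrm{tr}\,e^{-\beta H}$ and $u=Z'/Z$. Integration by parts gives

$$u=\frac{\kappa^2}Z\sum_I\int_0^\beta\mathbb E\,\mathrm{tr}\big(\gamma_Ie^{-\tau H}\gamma_Ie^{-(\beta-\tau)H}\big)\,d\tau=\mu\int_0^\beta\big\langle e^{-\tau(E_b-E_a)}\big\rangle\,d\tau .$$

The last bracket averages over $J$, $I$ and eigenstates $a,b$, with weight proportional to $e^{-\beta E_a}|\langle a|\gamma_I|b\rangle|^2$.

The average of $\gamma_IH\gamma_I$ over $I$ is $(1-z)H$ with $0\le z\le32/N$. Hence $\langle E_b-E_a\rangle=zu$, and Jensen's inequality gives $u\ge\mu\beta e^{-32\beta u/N}$. It follows that $u\ge cN\beta$ for $\beta\le1$, while $u\ge0$ for all $\beta\ge0$. Conjugation by $\gamma_1$ shows that the two parity sectors have the same spectral law. We conclude that

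$$\mathbb E\,\mathrm{Tr}\,e^{-2\beta H}\ge L\,e^{c_\beta N}.\tag{19}$$

*The plateau.* By (4), $W_{ab}\le1/d_0$. The levels with $E>-\varepsilon N$ therefore contribute at most $C\sqrt N\,e^{2\beta\varepsilon N}/L$ to either plateau. By (19), this is an exponentially small fraction of $\mathbb E\,\overline{g_{\rm sh}}$ if $\varepsilon=\varepsilon(\beta)$ is small.

By (9) and Cauchy–Schwarz, any event of probability $e^{-cN^2}$ also contributes an exponentially small fraction. Theorem 1 applies to all remaining terms and gives the upper bound in (i).

For the lower bound, sum (7) over all $a,b$ in one level of energy $E$, with projector $\mathsf E$. The terms $P_k$ are nonnegative, and so is

$$\sum_{a,b}M_k(a,b)=\sum_{|K|=k}|\mathrm{Tr}\,\gamma_K\mathsf E|^2 .$$

Keep only $k=0$ and $k=4$, and apply Cauchy–Schwarz to $E=\kappa\sum_IJ_I\langle a|\gamma_I|a\rangle$ and to its sum over the level. This gives

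$$\sum_{a,b}W_{ab}\ge(m^2+m)\Big(\omega_0+\frac{\omega_4E^2}{\kappa^2|J|^2}\Big).$$

Except with probability $e^{-cN^4}$, we have $\kappa^2|J|^2\le N$. Every level with $E\le-\varepsilon N$ then exceeds its random matrix contribution by a factor of at least $1+2\varepsilon^2/N$. These levels carry all but an exponentially small fraction of $\mathbb E\,\overline{g_{\rm sh}}$, which proves the lower bound. ∎

## References

[1] S. Sachdev and J. Ye, Phys. Rev. Lett. **70**, 3339 (1993).

[2] A. Kitaev, *A simple model of quantum holography*, talks at KITP (2015).

[3] Y.-Z. You, A. W. W. Ludwig and C. Xu, Phys. Rev. B **95**, 115150 (2017).

[4] J. S. Cotler et al., JHEP **05** (2017) 118.

[5] T. Numasawa, *Late Time Quantum Chaos of pure states in the SYK model*, arXiv:1901.02025.

[6] I. Kourkoulou and J. Maldacena, arXiv:1707.02325.

[7] T. Micklitz, F. Monteiro and A. Altland, arXiv:1901.02389.

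[8] L. Benigni and G. Cipolloni, arXiv:2608.03771.

[9] Y. He, arXiv:2609.35024.

[10] G. Lami, arXiv:2611.05479.

[11] S. Bravyi, Quantum Inf. Comput. **5**, 216 (2005).

[12] M. Oszmaniec, N. Dangniam, M. E. S. Morales and Z. Zimborás, PRX Quantum **3**, 020328 (2022).

[13] P. Sierant, X. Turkeshi and P. S. Tarabunga, arXiv:2603.12392; P. S. Tarabunga, arXiv:2606.05066.

[14] N. Sun and P. Zhang, arXiv:2610.10123.

[15] M. B. Hastings and R. O'Donnell, *Optimizing strongly interacting fermionic Hamiltonians*, STOC (2022).

[16] E. R. Anschuetz, C.-F. Chen, B. T. Kiani and R. King, *Strongly interacting fermions are non-trivial yet non-glassy*, arXiv:2408.15699.

[17] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962) and J. Math. Phys. **4**, 418 (1963); J. S. Bell, Phys. Lett. **2**, 116 (1962).

[18] Y. Cai, Y. Zhan and A. Zlokapa, arXiv:2610.05953.

[19] R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory **48**, 569 (2002).

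[20] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, Section XIII.7 (Academic Press, 1978).

[21] A. Basu, P. K. Kothari and S. Midha, arXiv:2607.27185.
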